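\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

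\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Localisation for random Hankel operators]{Complete localisation for the random Kronig--Penney--Hankel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pastur and Pushnitski proved that the random Kronig--Penney--Hankel model has pure point spectrum if the period is large and the distribution of the coupling constants is H\"older continuous. We remove both assumptions. For every period and every non-degenerate distribution with compact support in $[0,\infty)$, including Bernoulli distributions, the spectrum is almost surely pure point. We find the exact decay rate of the eigenfunctions and prove, away from zero energy, exponential dynamical localisation and H\"older continuity of the Integrated Density of States (IDS). The proof reduces the eigenvalue equation of an arbitrary bounded positive Hankel operator to a second order differential equation. For all bounded positive ergodic Hankel operators, this also gives a Thouless formula and the best possible upper bound for the IDS measure of an interval.
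\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Positive Hankel operators}
A Hankel operator in $L^2(\bbR_+)$ is an integral operator with a kernel of the form $h(t+s)$. Following Pastur and Pushnitski \cite{PP}, we move it to $L^2(\bbR)$ by the substitution $t=\ee^x$. The bounded positive (semi-definite) Hankel operators then become exactly the operators
\begin{equation}
\bH=\bH[\Sigma]=\int_\bbR\jap{\cdot,\beta_\xi}\beta_\xi\,\dd\Sigma(\xi),
\qquad \beta_\xi(x)=\beta(x-\xi),\quad \beta(x)=\ee^{-\ee^x}\ee^{x/2},
\label{eq:a1}
\end{equation}
where $\Sigma$ is a positive measure with
\begin{equation}
\Sigma([x,x+1])\leq C_\Sigma,\quad x\in\bbR;
\label{eq:a2}
\end{equation}
see \cite[Section 2.3]{PP}. We have $0<\beta(x)\leq\ee^{-\abs{x}/2}$ and
\[
\jap{\beta_x,\beta_y}=g(x-y),\qquad g(x)=\frac1{2\cosh(x/2)}.
\]

The family $\bH_\omega=\bH[\Sigma_\omega]$ is called \emph{ergodic} with period $\tau>0$ if $\Sigma_{T_a\omega}(\Delta)=\Sigma_\omega(\Delta+\tau a)$ for an ergodic group $\{T_a\}$, where $a\in\bbZ$ or $a\in\bbR$. Its Integrated Density of States (IDS) measure $\nu$ on $(0,\infty)$ is given by
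\[
\nu(\Delta)=\bE\left\{\frac1\tau\int_0^\tau\chi_\Delta(\bH_\omega)(x,x)\dd x\right\}.
\]
This measure may be infinite, but its first moment is finite \cite[Section 5]{PP}. Our results involve the function
\begin{equation}
\boxed{\gamma(E)=\frac12-\int_0^\infty\log\Abs{\frac{E+\lambda}{E-\lambda}}\dd\nu(\lambda),\qquad \Re E>0.}
\label{eq:a3}
\end{equation}

\subsection{The main result}
The \emph{random Kronig--Penney--Hankel} (rKPH) model of \cite{PP} is
\begin{equation}
\bH_\omega=\sum_{n\in\bbZ}\omega_n\jap{\cdot,\psi_n}\psi_n,\qquad \psi_n=\beta_{\tau n},
\label{eq:a4}
\end{equation}
where the $\omega_n$ are i.i.d. random variables with distribution $\bP_0$. Thus $\Sigma_\omega=\sum_n\omega_n\delta_{\tau n}$. By \cite[Theorem 10.4]{PP}, if $\bP_0$ is uniformly H\"older continuous with compact support in $(0,\infty)$, and $\tau$ is sufficiently large, then the spectrum of $\bH_\omega$ is pure point almost surely. We prove localisation for every bounded positive rKPH model that is actually random.

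\begin{theorem}\label{thm:main}
Let $\tau>0$, and let $\bP_0$ be a probability measure with compact support in $[0,\infty)$ which is not a point mass. Then the model \eqref{eq:a4} has the following properties.
\begin{enumerate}[\rm (i)]
\item
The function $\gamma$ is continuous on $(0,\infty)$, and $0<\gamma(E)<1/2$ for all $E>0$.
\item
Almost surely, the spectrum of $\bH_\omega$ is pure point, and every eigenfunction $f$ with an eigenvalue $E>0$ satisfies
\[
\limsup_{x\to+\infty}\frac{\log\abs{f(x)}}{\abs{x}}=
\limsup_{x\to-\infty}\frac{\log\abs{f(x)}}{\abs{x}}=-\gamma(E).
\]
\item
For every compact interval $I\subset(0,\infty)$ there are $C,c>0$ such that
\[
\bE\Bigl\{\sup_\varphi\abs{\varphi(\bH_\omega)(x,y)}\Bigr\}\leq C\ee^{-c\abs{x-y}},\quad x,y\in\bbR,
\]
where the supremum is over all Borel functions with $\abs{\varphi}\leq\chi_I$.
\item
For every such $I$ there are $C,\alpha>0$ such that $\nu(J)\leq C\abs{J}^\alpha$ for all intervals $J\subset I$.
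\end{enumerate}
\end{theorem}

If $0\notin\supp\bP_0$, as in \cite{PP}, then a single interval $I$ contains the whole non-zero spectrum, and so (iii) and (iv) are global statements.

\subsection{General ergodic operators}
For positive ergodic Hankel operators, it is shown in \cite[Theorems 7.1 and 7.3]{PP} that $\nu$ has no atoms and that its total mass is the density of $\supp\Sigma_\omega$. Our method determines how much of this mass an interval can carry. Below $K(k)$ is the complete elliptic integral of the first kind with modulus $k$.

\begin{theorem}\label{thm:ids}
For every bounded positive ergodic Hankel operator, we have $\gamma(E)\geq0$ for all $E>0$, and
\begin{equation}
\nu([a,b])\leq\frac{K\bigl(\sqrt{1-a^2/b^2}\bigr)}{2\pi K(a/b)},\qquad 0<a<b.
\label{eq:a5}
\end{equation}
For each pair $a<b$, equality is attained by a periodic operator.
\end{theorem}

\begin{remark}
As $a/b\to1$, the bound \eqref{eq:a5} is asymptotic to $1/(2\abs{\log(1-a/b)})$, so $\nu$ is log-H\"older continuous away from zero. As $a/b\to0$, it gives
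\[
\nu((\lambda,\infty))\leq\pi^{-2}\log(1/\lambda)+O(1),\quad\lambda\to0_+,
\]
so all moments of $\nu$ of positive order are finite. The constant $\pi^{-2}$ is that of the Carleman operator. (It appears as $2/\pi$ in \cite[Sections 5.5 and 7.7]{PP}, where the factor $1/2\pi$ of Fourier inversion is omitted.)
\end{remark}

\subsection{Discussion}
The localisation theorem of \cite{PP} is deduced from \cite{PP2}, where the fractional moment method is applied to nearly orthogonal vectors $\psi_n$. For the one-dimensional Anderson model, neither large disorder nor regularity of the distribution is needed \cite{CKM}, but the proofs use transfer matrices. The lack of transfer matrices for Hankel operators is singled out in \cite[Section 1.4]{PP} as a basic obstacle.

In terms of the Gram matrix $g(\tau n-\tau m)$, the rKPH model is a lattice model with hopping of infinite range. For long-range models with an additive potential, pure point spectrum at any disorder was proved by Jak\v{s}i\'c and Molchanov \cite{JM} and by Jiang and Shi \cite{JS} for absolutely continuous distributions. For Bernoulli potentials, Liu, Shi and Zhang \cite{LSZ} proved localisation near a spectral edge when the symbol of the hopping is rational. Our symbol is an elliptic function, and we treat all energies.

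The closest work to our deterministic part is by Pushnitski \cite{Pu}. He shows that the eigenvalue equation of a positive Hankel operator has at most two independent subexponential solutions, and constructs distinguished solutions in the analogues of the half-line and finite interval cases. His tools include the Lyapunov identities (see also \cite{MPT}) and the ratio $\det(1-\bH/E)/\det(1+\bH/E)$; we use both. We construct transfer matrices for every measure \eqref{eq:a2} and control their dependence on $\Sigma$. The underlying algebra is familiar from soliton theory: \eqref{eq:b4} is a shift formula for a multi-soliton determinant, and the structure of resolvents of Cauchy type kernels is described by Tracy and Widom \cite{TW}. For a different finite-dimensional reduction of long-range operators, see \cite{LWYZ}.

Our transfer matrices are not independent: each depends on all the variables $\omega_n$. We handle this by holonomies and Ledrappier's invariance principle \cite{Led}, a strategy due to Bonatti, G\'omez-Mont and Viana \cite{BGV} and used for Schr\"odinger operators by Avila, Damanik and Zhang \cite{ADZ}. What is special here is that the holonomies are explicit, which allows us to exclude exceptional energies. The passage from large deviations to localisation adapts ideas of Jitomirskaya and Zhu \cite{JZ}; see also \cite{Buc,GZ}. Finally, \eqref{eq:a5} is a counterpart of the Zolotarev bounds of Beckermann and Townsend \cite{BT} for singular values of structured matrices.

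\subsection{The structure of the paper}
In Section~\ref{sec.b} we construct the transfer matrices. In Section~\ref{sec.c} we identify $\gamma$ with their Lyapunov exponent and prove Theorem~\ref{thm:ids}. Sections~\ref{sec.d}--\ref{sec.f} contain the proof of Theorem~\ref{thm:main}.

\subsection{Notation}
The energy $E$ ranges over a compact subset of the half-plane $\Re E>0$, and $z=1/E$. Positive constants $C,c$ may depend on this set, on $C_\Sigma$, $\tau$, $\bP_0$ and on the parameters fixed in the statement at hand. We write $A\asymp B$ if $cB\leq A\leq CB$. The trace norm is $\norm{\cdot}_1$, and $g_y=g(\cdot-y)$. We also use \eqref{eq:a1} for signed measures; note that $\norm{\bH[\Sigma]}_1\leq\frac12\abs{\Sigma}(\bbR)$.

\section{Transfer matrices for positive Hankel operators}
\label{sec.b}

\subsection{Preliminaries}\label{sec:b1}
In this section $\Sigma$ is any positive measure satisfying \eqref{eq:a2}. Put
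\[
(\bL f)(x)=\jap{f,\beta_x},\qquad (\bG v)(x)=\int_\bbR g(x-\xi)v(\xi)\dd\Sigma(\xi),\qquad x\in\bbR.
\]
Then $\bL\bH=\bG\bL$, so the equation $\bH f=Ef$ leads to $\bG v=Ev$ for $v=\bL f$. If $\bL$ is viewed as a map into $L^2(\Sigma)$, then $\bH=\bL^*\bL$ and $\bG=\bL\bL^*$, and the Schur test gives $\norm{\bH}\leq C$.

We study the equation at energy $E$ through the resolvent at $-E$. Define
\[
R(x,y)=\jap{(1+z\bH)^{-1}\beta_y,\beta_x},\qquad R_\pm(x,y)=\ee^{\pm(x-y)}R(x,y),
\]
\[
S(x,y)=R_+(x,y)-R_-(x,y)=2\sinh(x-y)R(x,y).
\]
The kernel $R$ is symmetric and holomorphic in $E$, and it is real for $E>0$. Since $\norm{(1+z\bH)^{-1}}\leq1$ and $\beta$ is a Schwartz function, $R$ and each of its derivatives in $x,y$ are bounded by absolute constants. The resolvent identity gives
\begin{equation}
(1+z\bG)R(\cdot,y)=g_y.
\label{eq:b1}
\end{equation}

Suppose $E_k\to E$ and $\Sigma_k\to\Sigma$ vaguely, with a common constant in \eqref{eq:a2}. Applying \eqref{eq:a1} to compactly supported functions, we see that $\bH[\Sigma_k]\to\bH[\Sigma]$ strongly. Hence the kernels $R$ converge locally uniformly with all derivatives. We call a pair $(\Sigma,E)$ \emph{elementary} if $\supp\Sigma$ is finite and $E\notin\bbR$. Every pair is a limit of elementary ones in this sense.

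We will use the standard estimate
\begin{equation}
\Abs{\log\abs{\det(XY^{-1})}}\leq\norm{X-Y}_1\max\{\norm{X^{-1}},\norm{Y^{-1}}\},
\label{eq:b2}
\end{equation}
which follows by applying $\abs{\det(1+A)}\leq\ee^{\norm{A}_1}$ to $XY^{-1}$ and to $YX^{-1}$.

\subsection{A determinant formula}
\begin{lemma}\label{lma:det}
Let $x,y\in\bbR$ and $t(\xi)=\tanh\frac{\xi-x}2\tanh\frac{\xi-y}2$. Then
\begin{equation}
R(x,y)=g(x-y)\det\bigl((1+z\bH[t\Sigma])(1+z\bH)^{-1}\bigr).
\label{eq:b4}
\end{equation}
Moreover, $\abs{R(x,y)}\leq g(x-y)$ and $\abs{R(x,x)}\geq c$. If $\Sigma$ has no mass strictly between $x$ and $y$, then $R(x,y)\neq0$.
\end{lemma}

\begin{proof}
First let $\Sigma=\sum_jd_j\delta_{\xi_j}$ be a finite sum. Put $D=\operatorname{diag}(d_j)$, $\Gamma_{ij}=g(\xi_i-\xi_j)$, $a_j=g(x-\xi_j)$ and $b_j=g(\xi_j-y)$. By \eqref{eq:b1} and the formula for the determinant of a rank one perturbation,
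\[
\frac{R(x,y)}{g(x-y)}=1-\frac{za^\top D(1+z\Gamma D)^{-1}b}{g(x-y)}
=\frac{\det(1+z\Gamma'D)}{\det(1+z\Gamma D)},\qquad \Gamma'=\Gamma-\frac{ba^\top}{g(x-y)}.
\]
Using $g(x-y)=\ee^{(x+y)/2}/(\ee^x+\ee^y)$, we compute
\[
\Gamma'_{ij}=\frac{\ee^{\xi_i}-\ee^x}{\ee^{\xi_i}+\ee^y}\,\Gamma_{ij}\,\frac{\ee^{\xi_j}-\ee^y}{\ee^{\xi_j}+\ee^x}.
\]
For $i=j$ the product of the outer factors is $t(\xi_j)$. Hence $\det(1+z\Gamma'D)=\det(1+z\bH[t\Sigma])$, which proves \eqref{eq:b4}.

Let $\lambda_j\geq0$ be the eigenvalues of $Q=D^{1/2}\Gamma D^{1/2}$, and let $\lambda_j'$ be those of $tQ$. Since $\abs{t}\leq1$, the singular values of $tQ$ do not exceed those of $Q$. Since $\Re z>0$, the function $F(\lambda)=\log\abs{1+z\lambda}$ increases on $[0,\infty)$, and $F(\ee^s)$ is convex in $s$. Weyl's inequality between eigenvalues and singular values therefore gives $\sum F(\abs{\lambda_j'})\leq\sum F(\lambda_j)$. The non-zero $\lambda_j'$ are eigenvalues of the self-adjoint operator $\bH[t\Sigma]$, so they are real and $F(\lambda'_j)\leq F(\abs{\lambda_j'})$. Thus $\abs{R(x,y)}\leq g(x-y)$.

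Both conclusions extend to general $\Sigma$ by approximation. Indeed, $1-t$ is continuous and decays exponentially, so $\bH[(1-t)\Sigma_k]$ converges in trace norm, and hence the determinants converge.

Finally, if $\Sigma$ has no mass strictly between $x$ and $y$, then $t\Sigma\geq0$ and so $\norm{(1+z\bH[t\Sigma])^{-1}}\leq1$. The last two assertions follow from \eqref{eq:b2}, since $\int(1-t)\dd\Sigma\leq C$ when $x=y$.
\end{proof}

\subsection{The space of solutions}
Let $\calN$ be the space of all functions $v$ on $\bbR$ such that
\begin{equation}
v(x_1)S(x_2,x_3)+v(x_2)S(x_3,x_1)+v(x_3)S(x_1,x_2)=0
\label{eq:b5}
\end{equation}
for all $x_1,x_2,x_3\in\bbR$.

\begin{lemma}\label{lma:N}
The space $\calN$ has dimension two and is spanned by the functions $S(\cdot,y)$, $y\in\bbR$. For an elementary pair,
\begin{equation}
(1-z\bG)R_\pm(\cdot,y)=-g_y+c_\pm(y)\ee^{\pm x/2}
\label{eq:b6}
\end{equation}
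with some numbers $c_\pm(y)$, and
\begin{equation}
\calN=\bigl\{v:\ (1-z\bG)v\in\operatorname{span}\{\ee^{x/2},\ee^{-x/2}\}\bigr\}.
\label{eq:b7}
\end{equation}
\end{lemma}

\begin{proof}
Let the pair be elementary. We use the Lyapunov identities
\[
(\ee^{\pm x}+\ee^{\pm\xi})g(x-\xi)=\ee^{\pm(x+\xi)/2}.
\]
They show that, modulo multiples of $\ee^{\pm x/2}$, we have $\bG(\ee^{\pm x}v)=-\ee^{\pm x}\bG v$ and $\ee^{\pm(x-y)}g_y=-g_y$. Together with \eqref{eq:b1}, this gives \eqref{eq:b6}.

Hence every $S(\cdot,y)$ belongs to the right-hand side of \eqref{eq:b7}. That space has dimension at most two, because $1-z\bG$ is injective: since $z\notin\bbR$, a solution of $v=z\bG v$ vanishes on $\supp\Sigma$, and hence everywhere. Thus every antisymmetric matrix $\{S(x_i,x_j)\}_{i,j=0}^3$ is singular, and its Pfaffian vanishes. This is \eqref{eq:b5} for $v=S(\cdot,x_0)$. By approximation, $S(\cdot,y)\in\calN$ for every pair $(\Sigma,E)$.

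Since $R(x,x)\neq0$, there are $a,b$ with $S(a,b)\neq0$. Then $S(\cdot,a)$ and $S(\cdot,b)$ are linearly independent, and they span $\calN$ by \eqref{eq:b5}. Comparing dimensions gives \eqref{eq:b7}.
\end{proof}

\subsection{The differential equation}
Write $r(x)=2R(x,x)$ and $\vec v=(v,v')^\top$.

\begin{theorem}\label{thm:ode}
\begin{enumerate}[\rm (i)]
\item
$\calN$ is the space of solutions of an equation $(v'/r)'=qv$, where $r$, $1/r$, $r'$ and $q$ are bounded by $C$.
\item
The transfer matrix $\Phi(x,y)$, defined by $\vec v(x)=\Phi(x,y)\vec v(y)$ for $v\in\calN$, is holomorphic in $E$ and continuous in $(\Sigma,E)$. It satisfies $\det\Phi(x,y)=r(x)/r(y)$ and
\begin{equation}
c\leq\norm{\Phi(x,y)}\asymp\max_{0\leq s,s'\leq1}\abs{S(x+s,y+s')}\leq C\ee^{\abs{x-y}/2}.
\label{eq:b8}
\end{equation}
For $v\in\calN$ and all $a,b,x\in\bbR$,
\begin{equation}
\norm{\vec v(x)}\leq C\,\frac{\norm{\Phi(b,x)}\norm{\vec v(a)}+\norm{\Phi(x,a)}\norm{\vec v(b)}}{\norm{\Phi(b,a)}}.
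\label{eq:b9}
\end{equation}
\item
Let $v$ be continuous, with $v(x)=O(\ee^{s\abs{x}})$ for some $s<1/2$. Then $\bG v=Ev$ on $\bbR$ if and only if $v\in\calN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i): elements of $\calN$ are smooth by Lemma~\ref{lma:N}. Differentiating \eqref{eq:b5} in $x_2$ at $(x_1,x_2,x_3)=(x,y,y)$, we find
\begin{equation}
r(y)v(x)=S(x,y)v'(y)-\partial_yS(x,y)v(y).
\label{eq:b10}
\end{equation}
Differentiate twice in $x$ and set $x=y$. Since $\partial_x^2S(y,y)=r'(y)$, we obtain the equation, with $q(y)=-\partial_x^2\partial_yS(y,y)/r(y)^2$. The bounds follow from Lemma~\ref{lma:det} and the boundedness of the derivatives of $R$.

Part (ii): by \eqref{eq:b10}, the entries of $\Phi(x,y)$ are $\pm\partial_x^i\partial_y^jS(x,y)/r(y)$ with $i,j\in\{0,1\}$. This gives holomorphy and continuity. The determinant is given by Liouville's formula, and it implies $\norm{\Phi}\geq c$. Next,
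\begin{equation}
\norm{\vec v(x)}\asymp\max_{[x,x+1]}\abs{v},\qquad v\in\calN.
\label{eq:b11}
\end{equation}
Indeed, by (i) both $v$ and $v''$ are bounded by $C\norm{\vec v(x)}$ on $[x,x+1]$. Taylor's formula then gives $h\abs{v'(x)}\leq2\max_{[x,x+1]}\abs{v}+Ch^2\norm{\vec v(x)}$, and we choose $h$ small. Applying \eqref{eq:b11} to $S$ in each variable and using $\abs{R(x,y)}\leq g(x-y)$, we obtain \eqref{eq:b8}.

To prove \eqref{eq:b9}, choose $a'\in[a,a+1]$ and $b'\in[b,b+1]$ with $\abs{S(b',a')}\geq c\norm{\Phi(b,a)}$. Then use \eqref{eq:b5} in the form
\[
S(b',a')v(x)=S(b',x)v(a')+S(x,a')v(b'),
\]
together with \eqref{eq:b8} and \eqref{eq:b11}.

Part (iii): write the left-hand side of \eqref{eq:b5} as $\sum c_iv(x_i)$. By Lemma~\ref{lma:N} and antisymmetry, $\sum c_iS(\cdot,x_i)=0$, and so
\[
\phi:=\sum c_iR_+(\cdot,x_i)=\sum c_iR_-(\cdot,x_i).
\]
These two expressions show that $\phi(x)=O(\ee^{-\abs{x}})$, uniformly in $(\Sigma,E)$. For an elementary pair, \eqref{eq:b6} shows that $(1-z\bG)\phi+\sum c_ig_{x_i}$ is a multiple of both $\ee^{x/2}$ and $\ee^{-x/2}$. It therefore vanishes, and by approximation it vanishes for every pair. If $v=z\bG v$, then Fubini's theorem gives
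\[
\sum c_iv(x_i)=z\int v\sum c_ig_{x_i}\,\dd\Sigma=-z\int v\,(1-z\bG)\phi\,\dd\Sigma=0,
\]
so $v\in\calN$.

For the converse, note that $g/4-g''=2g^3$. By \eqref{eq:b7}, for an elementary pair every $v=S(\cdot,y)$ satisfies
\[
v(x)/4-v''(x)=2z\int g(x-\xi)^3v(\xi)\dd\Sigma(\xi).
\]
By \eqref{eq:b8} this identity passes to the limit, so it holds for every pair and all $v\in\calN$. If $v$ also satisfies the growth condition, it follows that $v-z\bG v$ is a linear combination of $\ee^{\pm x/2}$ which is $o(\ee^{\abs{x}/2})$. Hence $v=z\bG v$.
\end{proof}

\section{The Thouless formula}
\label{sec.c}

\subsection{Preliminaries}
Let $\bH_\omega$ be any bounded positive ergodic Hankel operator; the constant in \eqref{eq:a2} can then be chosen independently of $\omega$. Put $\bH_\omega^{(M)}=\bH[\chi_{(-M,M)}\Sigma_\omega]$. We need two results of \cite{PP}. First, by \cite[Theorem 6.3]{PP}, almost surely
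\begin{equation}
\lim_{M\to\infty}\frac1{2M}\Tr\varphi(\bH_\omega^{(M)})=\int\varphi\,\dd\nu
\label{eq:c1}
\end{equation}
for all continuous $\varphi$ with compact support in $(0,\infty)$. Second, by \cite[Section 7.6]{PP},
\begin{equation}
\int\varphi\,\dd\nu=\frac1\tau\bE\bigl\{\Tr\bigl(\chi_{[0,\tau)}\varphi(\bG_\omega)\chi_{[0,\tau)}\bigr)\bigr\},
\label{eq:c2}
\end{equation}
where the trace is taken in $L^2(\Sigma_\omega)$. This is proved there for smooth $\varphi$ with compact support in $(0,\infty)$. Being an equality of measures, it holds for all Borel $\varphi\geq0$ with $\varphi(0)=0$.

We have $\Tr\bH_\omega^{(M)}=\frac12\Sigma_\omega((-M,M))$. The ergodic theorem and \eqref{eq:c2} thus show that \eqref{eq:c1} also holds for $\varphi(\lambda)=\lambda$. Vague convergence together with convergence of total masses implies weak convergence. Hence \eqref{eq:c1} holds whenever $\varphi(0)=0$ and $\varphi(\lambda)/\lambda$ is bounded and continuous on $(0,\infty)$.

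\subsection{The Lyapunov exponent}
\begin{theorem}\label{thm:thouless}
For every $E$ with $\Re E>0$, almost surely and in $L^1$,
\[
\lim_{x\to+\infty}\frac1x\log\norm{\Phi_\omega(x,0)}=\gamma(E).
\]
\end{theorem}

\begin{proof}
By Kingman's theorem and \eqref{eq:b8} the limit exists. It is invariant under all $T_a$, and so it is a constant $\widetilde\gamma(E)$.

First let $E\notin\bbR$. Write $\bH_\omega=\bH_1+\bH_2$ with $\bH_1=\bH_\omega^{(M)}$. Let $x\in[M,M+1]$ and $y\in[-M,-M+1]$, and let $t$ be as in Lemma~\ref{lma:det}. By \eqref{eq:a2}, uniformly in $M\geq1$,
\[
\norm{\bH[t\Sigma_\omega]-(\bH_2-\bH_1)}_1\leq C
\]
and
\[
\norm{\bH_1\bH_2}_1\leq\frac12\int_{\abs{\xi}<M}\int_{\abs{\eta}\geq M}g(\xi-\eta)\dd\Sigma_\omega(\eta)\dd\Sigma_\omega(\xi)\leq C.
\]
Thus, up to errors of bounded trace norm, $1+z\bH[t\Sigma_\omega]$ equals $(1-z\bH_1)(1+z\bH_2)$, and $1+z\bH_\omega$ equals $(1+z\bH_1)(1+z\bH_2)$. All four operators have uniformly bounded inverses, because $z\notin\bbR$. By \eqref{eq:b2}, \eqref{eq:b4} and \eqref{eq:b8},
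\[
\log\norm{\Phi_\omega(M,-M)}=M+\log\Abs{\frac{\det(1-z\bH_1)}{\det(1+z\bH_1)}}+O(1).
\]
Divide by $2M$, let $M=\tau n\to\infty$ and use \eqref{eq:c1} with $\varphi(\lambda)=\log\abs{(E-\lambda)/(E+\lambda)}$. Since $\Phi_\omega(M,-M)$ and $\Phi_\omega(2M,0)$ have the same distribution, we get $\widetilde\gamma(E)=\gamma(E)$.

We extend this to real $E$ by the argument of Craig and Simon \cite{CS}. The function $\gamma$ is subharmonic in $\Re E>0$. So is $\widetilde\gamma$, as the decreasing limit of the subharmonic functions $(2^k\tau)^{-1}\bE\log\norm{\Phi_\omega(2^k\tau,0)}$. Subharmonic functions that agree almost everywhere agree everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ids}}
By Theorem~\ref{thm:thouless} and \eqref{eq:b8}, we have $\gamma\geq0$.

We compare $\nu$ with the IDS measure $\nu_0$ for $\Sigma_0=\varkappa\sum_n\delta_{\tau_0n}$. According to \cite[Sections 9.2, 10.1 and Appendix B]{PP}, $\nu_0$ has mass $1/\tau_0$, and its support is the range of the function
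\[
E(\theta)=\varkappa\sum_ng(\tau_0n)\ee^{\ii n\theta},\qquad\theta\in\bbR.
\]
The ratio of the endpoints of this interval is $k'=\sqrt{1-k^2}$, where $K(k')/K(k)=\tau_0/2\pi$. Choose $\tau_0$ and $\varkappa$ so that the interval is $[a,b]$. Then $1/\tau_0$ is the right-hand side of \eqref{eq:a5}, and $\nu_0$ gives equality.

At $E=E(\theta)$, the function $v(x)=\sum_ng(x-\tau_0n)\ee^{\ii n\theta}$ is a bounded non-zero solution of $\bG v=Ev$, with $v(x+\tau_0)=\ee^{\ii\theta}v(x)$. By Theorem~\ref{thm:ode}, the matrix $\Phi(\tau_0,0)$ has determinant $1$ and an eigenvalue $\ee^{\ii\theta}$. So the Lyapunov exponent of $\Sigma_0$ vanishes on $[a,b]$. Using Theorem~\ref{thm:thouless} for $\nu_0$, and then Tonelli's theorem and $\gamma\geq0$ for $\nu$, we find
\[
\frac12\nu([a,b])\leq\iint\log\Abs{\frac{E+\lambda}{E-\lambda}}\dd\nu_0(\lambda)\dd\nu(E)\leq\frac12\nu_0([a,b]).
\]
The proof of Theorem~\ref{thm:ids} is complete. \qed

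\section{Positivity of the Lyapunov exponent}
\label{sec.d}

\subsection{Preliminaries}
From now on we work under the assumptions of Theorem~\ref{thm:main}. The probability space is the compact set $\Omega=[0,\max\supp\bP_0]^\bbZ$, with $\bP=\bP_0^\bbZ$ and $(T\omega)_n=\omega_{n+1}$. We write
\[
L(E)=\tau\gamma(E),\qquad \vec v_n=\vec v(\tau n),\qquad \Phi_{n,m}(\omega,E)=\Phi_\omega(\tau n,\tau m),
\]
and omit arguments that are fixed. We identify $v\in\calN_\omega$ with the vector $\vec v_0$. Then $\Phi_{n,0}(\omega)$ is the matrix of the translation $v\mapsto v(\cdot+\tau n)$ from $\calN_\omega$ to $\calN_{T^n\omega}$.

Let $\omega^{\leq k}$ and $\omega^{>k}$ be obtained from $\omega$ by keeping the indicated coordinates and setting the others to zero. Let $\omega^{(j)}$ be obtained by replacing $\omega_j$ with an independent copy. Since $\bP_0$ is not a point mass, there is $p>0$ such that, given any $\omega$, we have $\omega^{(j)}\neq\omega$ with probability at least $p$.

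\subsection{Holonomies}
\begin{lemma}\label{lma:W}
Suppose $\omega^{>k}=\widetilde\omega^{>k}$. For each $v\in\calN_\omega$ there is a unique $u=W^+_{\widetilde\omega,\omega}v\in\calN_{\widetilde\omega}$ with $\vec u_n-\vec v_n=O(\ee^{-\tau\abs{n}})$ as $n\to+\infty$. It satisfies $\norm{\vec u_n}\asymp\norm{\vec v_n}$ for $n\geq k$. If instead $\omega^{\leq k}=\widetilde\omega^{\leq k}$, the same holds with $n\to-\infty$ and $n\leq k$, and this defines $W^-_{\widetilde\omega,\omega}$. Explicitly,
\begin{equation}
W^\pm_{\widetilde\omega,\omega}v=v-z\sum_j(\widetilde\omega_j-\omega_j)v(\tau j)\widetilde R_\mp(\cdot,\tau j),
\label{eq:d1}
\end{equation}
where tildes refer to $\widetilde\omega$. For fixed $k$, the matrices $W^\pm_{\widetilde\omega,\omega}$ are continuous in $(\widetilde\omega,\omega,E)$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so we consider $W^+$. Define $u$ by \eqref{eq:d1}; only $j\leq k$ contribute. By \eqref{eq:b8}, the $j$th term and its derivative at $x$ are bounded by $C\ee^{\tau(k-j)/2}\ee^{\tau j-x}\norm{\vec v_k}$. Hence the series converges uniformly in the parameters, which gives continuity. For $n\geq k$ we also get
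\[
\norm{\vec u_n-\vec v_n}\leq C\ee^{-\tau(n-k)}\norm{\vec v_k}\leq C\norm{\vec v_n}.
\]

If both pairs are elementary, then \eqref{eq:b6} shows that $(1-z\widetilde\bG)u-(1-z\bG)v$ is a multiple of $\ee^{-x/2}$. So $u\in\calN_{\widetilde\omega}$ by \eqref{eq:b7}. In general, take $v=S(\cdot,y)$, truncate both sequences, approximate $E$ by non-real numbers and pass to the limit in \eqref{eq:b5}.

By \eqref{eq:b8}, a non-zero element of $\calN_{\widetilde\omega}$ cannot have Cauchy data of size $o(\ee^{-\tau n/2})$ at $\tau n$. This gives uniqueness. Hence $W^+_{\omega,\widetilde\omega}u=v$, and therefore also $\norm{\vec v_n}\leq C\norm{\vec u_n}$.
\end{proof}

Uniqueness implies that, whenever the maps are defined,
\begin{equation}
W^\pm_{\widehat\omega,\widetilde\omega}W^\pm_{\widetilde\omega,\omega}=W^\pm_{\widehat\omega,\omega},\qquad
W^\pm_{T^n\widetilde\omega,T^n\omega}\Phi_{n,0}(\omega)=\Phi_{n,0}(\widetilde\omega)W^\pm_{\widetilde\omega,\omega}.
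\label{eq:d2}
\end{equation}
Changing first the coordinates $j\leq a$ and then the coordinates $j>b$, we also obtain from the lemma that
\begin{equation}
\norm{\Phi_{b,a}(\omega)}\asymp\norm{\Phi_{b,a}(\widetilde\omega)}\quad\text{if $\omega_j=\widetilde\omega_j$ for $a<j\leq b$.}
\label{eq:d3}
\end{equation}

Put $V^+(\omega)=W^+_{\omega^{>0},\omega}$ and $V^-(\omega)=W^-_{\omega^{\leq0},\omega}$. These matrices and their inverses are continuous and bounded. Define the conjugated cocycles
\[
B_n^\pm(\omega)=V^\pm(T^n\omega)\Phi_{n,0}(\omega)V^\pm(\omega)^{-1},\qquad n\in\bbZ.
\]
By \eqref{eq:d2},
\begin{equation}
B_n^+(\omega)=\Phi_{n,0}(\omega^{>n})W^+_{\omega^{>n},\omega^{>0}},\qquad
B_n^-(\omega)=\Phi_{n,0}(\omega^{\leq n})W^-_{\omega^{\leq n},\omega^{\leq0}},
\label{eq:d4}
\end{equation}
so each of them depends only on the coordinates in a half-line.

\subsection{Changing one coupling constant}
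For $E>0$ we consider only real-valued solutions. Let
\[
\calD_j=\{v\in\calN_\omega:\ v(\tau j)=0\};
\]
this is the line spanned by $S(\cdot,\tau j)$. The next lemma is the reason why there are no exceptional energies.

\begin{lemma}\label{lma:loop}
Let $E>0$. Then $\calD_j\neq\calD_{j+1}$ for all $j$. If $\omega$ and $\widetilde\omega$ differ exactly at the site $j$, then $W^+_{\omega,\widetilde\omega}W^-_{\widetilde\omega,\omega}$ is a unipotent map of $\calN_\omega$ whose only invariant line is $\calD_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lma:det}, $S(\tau j+\tau,\tau j)\neq0$, which is the first claim. Let $s=z(\omega_j-\widetilde\omega_j)\neq0$, let $u\in\calN_{\widetilde\omega}$, and put $v=W^-_{\omega,\widetilde\omega}u$. By \eqref{eq:d1},
\[
W^+_{\omega,\widetilde\omega}u=v+su(\tau j)S(\cdot,\tau j),\qquad
v(\tau j)=(1-sR(\tau j,\tau j))u(\tau j).
\]
The factor $1-sR(\tau j,\tau j)$ is non-zero, because $W^-_{\omega,\widetilde\omega}$ is onto. So the map in question is $v\mapsto v+s'v(\tau j)S(\cdot,\tau j)$ with $s'\neq0$.
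\end{proof}

\subsection{The invariance principle}
We use Ledrappier's theorem in the following form.

\begin{proposition}\cite[Theorem 1]{Led}\label{prp:led}
Let $\theta$ be an ergodic automorphism of a standard probability space. Let $\calB$ be a sigma-algebra such that $\theta^{-1}\calB\subset\calB$ and the $\theta^n\calB$, $n\geq0$, generate the whole sigma-algebra. Let $B$ be a $\calB$-measurable map into $GL_2(\bbR)$, with $B$ and $B^{-1}$ bounded, and suppose that the two Lyapunov exponents of this cocycle coincide. Then any measurable family $\fm_\omega$ of probability measures on the projective line which satisfies $\fm_{\theta\omega}=B(\omega)_*\fm_\omega$ almost surely coincides almost surely with a $\calB$-measurable family.
\end{proposition}

\begin{theorem}\label{thm:pos}
We have $L(E)>0$ for every $E>0$.
\end{theorem}

\begin{proof}
Suppose $L(E)=0$. Since $\abs{\det\Phi_{n,0}}\asymp1$, both Lyapunov exponents vanish. The skew product of $T$ and $\Phi_{1,0}$ is a continuous map of the product of $\Omega$ and the projective line. By the Krylov--Bogolyubov argument, it has an invariant measure that projects to $\bP$. Its disintegration satisfies $\fm_{T\omega}=\Phi_{1,0}(\omega)_*\fm_\omega$ almost surely.

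By \eqref{eq:d4}, $B_1^+$ is a function of $\omega^{>0}$ and $B_{-1}^-$ is a function of $\omega^{\leq0}$. Apply Proposition~\ref{prp:led} to $(T,B_1^+)$ and to $(T^{-1},B_{-1}^-)$. It follows that $V^+(\omega)_*\fm_\omega$ is almost surely a function of $\omega^{>0}$, and $V^-(\omega)_*\fm_\omega$ is almost surely a function of $\omega^{\leq0}$. Since $\omega^{(j)}$ also has distribution $\bP$, we get
\[
\fm_{\omega^{(j)}}=(W^\pm_{\omega^{(j)},\omega})_*\fm_\omega\quad\text{almost surely},
\]
with the upper sign for $j\leq0$ and the lower sign for $j>0$. By \eqref{eq:d2} and stationarity, both relations hold for every $j$.

Thus, for almost every $\omega$ and each $j$, the measure $\fm_\omega$ is invariant under a map of the kind described in Lemma~\ref{lma:loop}. The iterates of such a map send every line towards $\calD_j$, so $\fm_\omega$ is the point mass at $\calD_j$. This is impossible for both $j=0$ and $j=1$.
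\end{proof}

\section{Large deviations}
\label{sec.e}

\subsection{Growth with a fixed past}
Let $\bP_\eta$ and $\bE_\eta$ denote probability and expectation when $\omega^{\leq0}=\eta$ is fixed and the other coordinates are i.i.d. with distribution $\bP_0$. The following lemma is the analogue of a well-known property of products of independent matrices, cf. \cite{FK}.

\begin{lemma}\label{lma:unif}
For each $E>0$, uniformly in $\eta$ and in unit vectors $w\in\bbR^2$,
\[
\lim_{n\to\infty}\frac1n\bE_\eta\log\norm{B_n^-(\omega)w}=L(E).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Call $v\in\calN_\omega$ \emph{decaying} if $\vec v_n\to0$ as $n\to+\infty$. Since $\abs{\det\Phi_{n,0}}\asymp1$, the decaying solutions form a space of dimension at most one. Fix $\eta$ and $w$, put $v_\omega=V^-(\omega)^{-1}w$, and let $\calA$ be the event that $v_\omega$ is decaying. We claim that $\bP_\eta(\calA)=0$.

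Suppose $\omega,\widetilde\omega\in\calA$ differ exactly at a site $i>0$. Then $W^-_{\widetilde\omega,\omega}v_\omega=v_{\widetilde\omega}$ is decaying. Hence so is $W^+_{\omega,\widetilde\omega}W^-_{\widetilde\omega,\omega}v_\omega$, which must therefore be a multiple of $v_\omega$. By Lemma~\ref{lma:loop}, $v_\omega\in\calD_i$. This cannot hold at two consecutive sites, and so for each $j>0$
\[
p\,\bP_\eta(\calA)\leq\sum_{i=j}^{j+1}\bP_\eta\{\omega\in\calA,\ \omega^{(i)}\notin\calA\}.
\]
The right-hand side tends to zero as $j\to\infty$, because $\calA$ can be approximated in measure by events depending on finitely many coordinates. This proves the claim.

\emph{Step 2.} By Theorem~\ref{thm:pos} and the Oseledets theorem, for almost every $\omega$ the space $\calN_\omega$ has a basis with the growth rates $\lim_{n\to+\infty}n^{-1}\log\norm{\vec v_n}=\pm L$. By Lemma~\ref{lma:W}, this property does not depend on $\omega^{\leq0}$. So it holds $\bP_\eta$-almost surely for every $\eta$.

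By compactness, it suffices to prove convergence along sequences $n_k\to\infty$, $\eta_k\to\eta$, $w_k\to w$. For $\omega$ with $\omega^{\leq0}=\eta$, put $\omega^k=\eta_k+\omega^{>0}$. By Lemma~\ref{lma:W},
\[
\norm{B^-_{n_k}(\omega^k)w_k}\asymp\norm{\Phi_{n_k,0}(\omega)u_k},\qquad
u_k=W^+_{\omega,\omega^k}V^-(\omega^k)^{-1}w_k\to v_\omega.
\]
By Step 1, for $\bP_\eta$-almost every $\omega$ the coefficient of the growing basis element in $u_k$ has a non-zero limit. So $n_k^{-1}\log\norm{B^-_{n_k}(\omega^k)w_k}\to L$. By \eqref{eq:b8}, the bounded convergence theorem applies.
\end{proof}

\subsection{The estimates}
Fix a compact interval $I\subset(0,\infty)$. An integer interval $(a,b]$ will be called \emph{$(E,\eps)$-bad} if
\[
\norm{\Phi_{b,a}(E)}\leq\ee^{(L(E)-\eps)(b-a)}.
\]

\begin{proposition}\label{prp:ldt}
The function $L$ is continuous on $(0,\infty)$. For each $\eps>0$ there are $C,c,\delta>0$ such that the following holds for all $n\geq1$.
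\begin{enumerate}[\rm (i)]
\item
For each $E\in I$, a given interval of length $n$ is $(E,\eps)$-bad with probability at most $C\ee^{-cn}$.
\item
Let $\calU_n(\eps)$ be the event that
\[
\norm{\Phi_{b,a}(E')}\leq\ee^{L(E)\abs{b-a}+\eps n}
\]
for all integers $a,b\in[-n,n]$, all $E\in I$ and all complex $E'$ with $\abs{E'-E}\leq\delta$. Then $\bP(\calU_n(\eps))\geq1-C\ee^{-cn}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i): fix $E_0>0$. By Lemma~\ref{lma:unif} and uniform continuity, there are $N$ and a real neighbourhood of $E_0$ in which
\[
\Abs{\bE_\eta\log\norm{B_N^-(\omega,E)w}-NL(E_0)}\leq\eps N/4
\]
for all $\eta$ and all unit vectors $w$. Consider the increments $\log\norm{B^-_{(k+1)N}w}-\log\norm{B^-_{kN}w}$. They are bounded by $CN$, and by \eqref{eq:d4} they depend only on $\omega^{\leq(k+1)N}$. Since $B^-_{(k+1)N}(\omega)=B_N^-(T^{kN}\omega)B^-_{kN}(\omega)$, their conditional means given $\omega^{\leq kN}$ lie within $\eps N/4$ of $NL(E_0)$. Azuma's inequality, applied with $w$ equal to each of the two basis vectors, yields
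\[
\bP\bigl\{\Abs{\log\norm{\Phi_{n,0}(E)}-nL(E_0)}\geq\eps n/2\bigr\}\leq C\ee^{-cn}
\]
uniformly in the neighbourhood. In particular, $\abs{L(E)-L(E_0)}\leq\eps/2$ there. This proves continuity, and (i) follows by covering $I$.

Part (ii): let $\eps'=\eps/10$ and $E_0\in I$. Let $\omega^{[k]}$ be $\omega$ with all coordinates outside $(kN,(k+1)N]$ set to zero. Put
\[
Y_k=C_0+\max_{\abs{E'-E_0}\leq2\delta}\log\norm{\Phi_{(k+1)N,kN}(\omega^{[k]},E')},
\]
where $\ee^{C_0}$ is the constant in \eqref{eq:d3}. The $Y_k$ are bounded i.i.d. variables, and they dominate $\log\norm{\Phi_{(k+1)N,kN}(\omega,E')}$ on the disc. By \eqref{eq:d3}, choosing first $N$ large and then $\delta$ small, we achieve $\bE Y_k\leq N(L(E)+\eps')$ for all real $E$ with $\abs{E-E_0}\leq\delta$.

By Hoeffding's inequality and a union bound, outside an event of probability $C\ee^{-cn}$, no sum of consecutive $Y_k$ with $\abs{k}\leq n$ exceeds its mean by more than $\eps'n$. Then, by submultiplicativity and $\norm{\Phi_{a,b}}\asymp\norm{\Phi_{b,a}}$,
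\[
\log\norm{\Phi_{b,a}(E')}\leq(L(E)+\eps')\abs{b-a}+\eps'n+CN.
\]
This is the required bound for large $n$ and $\abs{E-E_0}\leq\delta$. It remains to cover $I$ by finitely many such intervals.
\end{proof}

\subsection{Absence of double resonances}
\begin{proposition}\label{prp:two}
Let $\eps>0$ and $0<\theta\leq1$. Let $\Lambda_1,\Lambda_2$ be disjoint integer intervals with lengths $\ell_1,\ell_2\in[\theta n,n]$. Then
\[
\bP\{\text{both $\Lambda_1$ and $\Lambda_2$ are $(E,\eps)$-bad for some $E\in I$}\}\leq C\ee^{-cn}.
\]
\end{proposition}

\begin{proof}
We may assume that $\eps<\min_IL$ and that $n$ is large. Subdividing $I$, we may also assume that $L$ varies by at most $\eps/8$ on $I$, and that the closed disc of radius $\abs{I}$ about the midpoint of $I$ lies in $\Re E>0$.

For $\Lambda_i=(a,b]$, let $F_i(E)$ be the sum of the squares of the entries of $\Phi_{b,a}(\chi_{\Lambda_i}\omega,E)$. The holomorphic functions $F_1$ and $F_2$ are \emph{independent}. By \eqref{eq:d3}, $\abs{F_i(E)}\leq C\norm{\Phi_{b,a}(\omega,E)}^2$, and for real $E$ the two sides are comparable.

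\emph{Step 1: the bad energies of $\Lambda_1$.} On the disc we have $\abs{F_1}\leq C\ee^{\tau n}$. So $F_1$ has a real Taylor polynomial $P$ of degree at most $Cn$ with $\abs{P-F_1}\leq1$ on $I$. Put
\[
Z=\bigl\{E\in I:\ P(E)\leq\exp\bigl(2(\max\nolimits_IL-\eps/2)\ell_1\bigr)\bigr\}.
\]
This set has at most $Cn$ components. If $\Lambda_1$ is $(E,\eps)$-bad, then $E\in Z$; and if $E\in Z$, then $\Lambda_1$ is $(E,\eps/4)$-bad. By Proposition~\ref{prp:ldt}(i) and Fubini's theorem, $\bE\abs{Z}\leq C\ee^{-2\alpha n}$ for some $\alpha>0$. With $h=\ee^{-\alpha n}$, it follows that $\bP\{\abs{Z}>h\}\leq Ch$.

Divide $I$ into equal cells of length between $h/2$ and $h$. If $\abs{Z}\leq h$, let $\calZ$ be the set of midpoints of the cells that meet $Z$; otherwise let $\calZ=\varnothing$. Then $\#\calZ\leq Cn$, and $\calZ$ is independent of $F_2$.

\emph{Step 2: moving to a midpoint.} Let $\eps_1=\min\{\theta\eps,\alpha\}/10$. By Proposition~\ref{prp:ldt}(ii), stationarity and Cauchy's estimate, outside an event of probability $C\ee^{-cn}$ we have both $\abs{Z}\leq h$ and
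\[
\abs{F_2'(E)}\leq C\ee^{2L(E)\ell_2+2\eps_1n},\qquad E\in I.
\]
Suppose that this holds, and that both intervals are $(E,\eps)$-bad. Then $E$ lies in a cell with a midpoint $E'\in\calZ$. For large $n$, the function $L$ varies by at most $\eps_1$ on this cell, and so
\begin{equation}
F_2(E')\leq C\ee^{2L(E')\ell_2+2\eps_1n}\bigl(\ee^{-2\theta\eps n}+h\ee^{2\eps_1n}\bigr)
\leq\ee^{2(L(E')-2\eps_1)\ell_2}.
\label{eq:e1}
\end{equation}
For a fixed $E'$, the inequality between the outer terms of \eqref{eq:e1} is an event determined by $F_2$. It implies that $\Lambda_2$ is $(E',\eps_1)$-bad, so it has probability at most $C\ee^{-cn}$. By independence, it occurs for some $E'\in\calZ$ with probability at most $Cn\ee^{-cn}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec.f}

Part (i) follows from Theorem~\ref{thm:pos}, Proposition~\ref{prp:ldt} and \eqref{eq:a3}, since $\nu\neq0$.

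\subsection{Generalised eigenfunctions}\label{sec:f1}
We recall a standard construction (cf. \cite{Pu}). For fixed $\omega$, define real measures on $(0,\infty)$ by
\[
\mu_{nm}(\Delta)=\jap{\chi_\Delta(\bH_\omega)\psi_m,\psi_n},\qquad \mu=\sum_n\frac{\mu_{nn}}{1+n^2}.
\]
If $\mu(\Delta)=0$, then $\chi_\Delta(\bH_\omega)$ annihilates all $\psi_n$, and so it is zero by \eqref{eq:a4}. For $\mu$-almost every $E$, the densities $\rho_{nm}=\rho_{mn}=\dd\mu_{nm}/\dd\mu$ are not all zero, and they satisfy
\[
\rho_{nm}(E)^2\leq(1+n^2)(1+m^2),\qquad E\rho_{nm}(E)=\sum_jg(\tau n-\tau j)\omega_j\rho_{jm}(E).
\]
Hence the functions
\[
v^m(x)=\frac1E\sum_jg(x-\tau j)\omega_j\rho_{jm}(E)
\]
are polynomially bounded solutions of $\bG v=Ev$, with $v^m(\tau n)=\rho_{nm}(E)$. By Theorem~\ref{thm:ode}(iii), they belong to $\calN_\omega$. Since $\abs{g'}\leq g$ and $\abs{\mu_{jm}}(I)\leq1/2$, we have
\begin{equation}
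\int_I\norm{\vec v^{\,m}_n}\,\dd\mu(E)\leq C,\qquad n,m\in\bbZ.
\label{eq:f1}
\end{equation}

Below $0<\eps<\min\{1,\min_IL\}/4$. Suppose $\calU_\ell(\eps)$ holds, $E\in I$, and $(-\ell,\ell]$ is not $(E,\eps)$-bad. Then \eqref{eq:b9} gives, for all $v\in\calN_\omega$,
\begin{equation}
\norm{\vec v_0}\leq C\ee^{-(L(E)-3\eps)\ell}\bigl(\norm{\vec v_{-\ell}}+\norm{\vec v_\ell}\bigr)
\leq C\ee^{-\eps\ell}\bigl(\norm{\vec v_{-\ell}}+\norm{\vec v_\ell}\bigr).
\label{eq:f2}
\end{equation}

\subsection{Proof of part (ii)}
We claim that almost surely, for all $E>0$, every polynomially bounded non-zero $v\in\calN_\omega$ satisfies
\begin{equation}
\lim_{\abs{n}\to\infty}\frac1{\abs{n}}\log\norm{\vec v_n}=-L(E).
\label{eq:f3}
\end{equation}
We treat $n\to+\infty$; the other direction is the same. Fix $I$ and $\eps$, and put $\ell=\lceil\eps n\rceil$. By Propositions~\ref{prp:ldt} and \ref{prp:two} and the Borel--Cantelli lemma, almost surely for all large $n$ the event $\calU_n(\eps)$ holds, and there is no $E\in I$ for which both $(-\ell,\ell]$ and $(\ell,2n]$ are $(E,\eps)$-bad.

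Let $E\in I$, and let $v$ be as above. By \eqref{eq:b11}, the vectors $\vec v_n$ are polynomially bounded. Since $\vec v_0\neq0$, the estimate \eqref{eq:f2} forces $(-\ell,\ell]$ to be bad for all large $n$. So $(\ell,2n]$ is not bad, and \eqref{eq:b9} together with $\calU_{2n}(\eps)$ yields
\[
\limsup_{n\to\infty}\frac1n\log\norm{\vec v_n}\leq L+2\eps-(L-\eps)(2-\eps)\leq-L+(4+L)\eps.
\]
On the other hand, $\norm{\vec v_0}\leq\norm{\Phi_{0,n}}\norm{\vec v_n}\leq\ee^{(L+\eps)n}\norm{\vec v_n}$. Taking countably many $I$ and $\eps$, we obtain \eqref{eq:f3}.

Fix $\omega$ for which \eqref{eq:f3} holds. By Section~\ref{sec:f1}, for $\mu$-almost every $E$ there is an exponentially decaying solution $v\neq0$ of $\bG v=Ev$. Then $f=\sum_j\omega_jv(\tau j)\psi_j$ lies in $L^2(\bbR)$ and $\bL f=Ev$. Hence $f\neq0$ and $\bH_\omega f=Ef$. So $\mu$ is carried by the countable set of eigenvalues, and the spectrum is pure point.

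Finally, let $f$ be any eigenfunction with an eigenvalue $E>0$. Then $v=\bL f$ is a bounded non-zero element of $\calN_\omega$, and
\[
Ef(x)=\sum_j\omega_jv(\tau j)\beta(x-\tau j),\qquad v(x)=\int_\bbR f(y)\beta(y-x)\dd y.
\]
Recall that $\beta(x)\leq\ee^{-\abs{x}/2}$ and $\gamma(E)<1/2$. The first formula and \eqref{eq:f3} show that both upper limits in (ii) are at most $-\gamma(E)$. Suppose one of them, say at $+\infty$, is smaller. Then $f(x)=O(\ee^{-sx})$ on $\bbR$ for some $s\in(\gamma(E),1/2)$. By the second formula the same is true for $v$, which contradicts \eqref{eq:f3} and \eqref{eq:b11}.

\subsection{Proof of part (iii)}
Let $\abs{n-m}\geq2$ and $\ell=\lfloor\abs{n-m}/2\rfloor$. The intervals $(n-\ell,n+\ell]$ and $(m-\ell,m+\ell]$ are disjoint. Outside an event of probability $C\ee^{-c\ell}$, the translates of $\calU_\ell(\eps)$ to both of them hold, and for each $E\in I$ one of them is not bad. We then apply the translate of \eqref{eq:f2} to $v^m$ at $n$ or to $v^n$ at $m$, and obtain
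\[
\abs{\rho_{nm}(E)}\leq C\ee^{-\eps\ell}\sum_\pm\bigl(\norm{\vec v^{\,m}_{n\pm\ell}}+\norm{\vec v^{\,n}_{m\pm\ell}}\bigr).
\]
Integrate this using \eqref{eq:f1}, and use $\abs{\mu_{nm}}(I)\leq1/2$ on the exceptional event. This gives $\bE\{\abs{\mu_{nm}}(I)\}\leq C\ee^{-c\abs{n-m}}$ for all $n,m$.

For $\abs{\varphi}\leq\chi_I$, write $\varphi(\lambda)=\lambda\cdot\lambda^{-2}\varphi(\lambda)\cdot\lambda$ and expand the outer factors by \eqref{eq:a4}. We find
\[
\abs{\varphi(\bH_\omega)(x,y)}\leq C\sum_{n,m}\psi_n(x)\psi_m(y)\abs{\mu_{nm}}(I).
\]
Taking expectations and using $\psi_n(x)\leq\ee^{-\abs{x-\tau n}/2}$, we obtain (iii).

\subsection{Proof of part (iv)}
Let $E_0\in I$, and let $J=\{E\in I:\abs{E-E_0}\leq\ee^{-\tau\ell}\}$ with $\ell$ large. Outside an event of probability $C\ee^{-c\ell}$, the event $\calU_\ell(\eps)$ holds and $(-\ell,\ell]$ is not $(E_0,\eps/2)$-bad. By \eqref{eq:b8} and Cauchy's estimate,
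\[
\norm{\Phi_{\ell,-\ell}(E)-\Phi_{\ell,-\ell}(E_0)}\leq C,\qquad E\in J.
\]
Since $L$ is uniformly continuous on $I$, the interval $(-\ell,\ell]$ is then not $(E,\eps)$-bad for any $E\in J$. Applying \eqref{eq:f2} and \eqref{eq:f1} to $v^0$, we get $\mu_{00}(J)\leq C\ee^{-\eps\ell}$. By \eqref{eq:c2} and the factorisations $\bG=\bL\bL^*$ and $\bH=\bL^*\bL$,
\[
\nu(J)=\frac1\tau\bE\left\{\omega_0\int_J\frac{\dd\mu_{00}(\lambda)}{\lambda}\right\}\leq C\ee^{-c\ell}
\]
uniformly in $E_0$. This proves (iv) with $\alpha=c/\tau$. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Conclusion and open questions}

A bounded positive rKPH model is either periodic or has pure point spectrum almost surely. In the second case, the decay rate of its eigenfunctions is determined by the IDS measure through \eqref{eq:a3}.

If $0\in\supp\bP_0$, the non-zero spectrum reaches the origin, and our constants in Theorem~\ref{thm:main}(iii) and (iv) are not uniform as $I$ approaches it. The dynamics near zero energy is left open in this case.

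We have not treated unbounded or sign-changing coupling constants. Boundedness gives the uniform estimates of Section~\ref{sec.b}, while positivity keeps $-E$ away from the spectrum. The flat bands found in \cite[Section 9.3]{PP} show that Theorem~\ref{thm:ode} can fail without positivity.

\end{document}
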